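# Termination of Linear Integer Loops is $\Pi_2^p$-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear loop repeats an assignment $\vec x \leftarrow A\vec x+\vec a$ as long as a conjunction of linear inequations holds. Termination of such loops over $\mathbb Z$ has been known to be decidable since 2019, but its complexity was open. Even for diagonalizable $A$, the best upper bound was exponential space.

We prove that the problem is $\Pi_2^p$-complete. The upper bound holds for all update matrices, and the lower bound holds already for loops that only permute their variables. Over $\mathbb Q$ and $\mathbb R$, our technique decides termination in polynomial time.

Finally, we show that *constant runtime* is decidable for linear loops with arbitrary eigenvalues, which was also open. This problem is $\Pi_2^p$-complete over $\mathbb Z$ and solvable in polynomial time over $\mathbb Q$ and $\mathbb R$.

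## 1 Introduction

Linear loops are among the few classes of programs whose termination is decidable. This was shown over $\mathbb R$ by Tiwari [18], over $\mathbb Q$ by Braverman [6], and over $\mathbb Z$ by Hosseini, Ouaknine, and Worrell [11]. In this work, we determine how hard it is to decide termination over $\mathbb Z$. To the best of our knowledge, the strongest upper bounds so far are EXPSPACE for diagonalizable updates and PSPACE for at most four variables [14]. Co-NP-hardness is inherited from integer programming, and membership in Co-NP is known for rational eigenvalues [10].

We start from the approach of Hark, Frohn, and Giesl [10] for triangular polynomial loops. They insert a *closed form* of the iterated update into the guard and use that its eventual sign is the sign of the dominant coefficient that does not vanish. For each inequation, this gives a disjunction over the possible dominant coefficients. Their approach needs real eigenvalues, since otherwise closed forms oscillate.

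We show that for conjunctive linear guards, these disjunctions can be avoided. Each inequation has a best possible order of growth, and all these orders can be attained simultaneously. We compute them by linear programming, first for a single eigenvalue (Sect. 3) and then for the whole spectrum. This decides termination over $\mathbb Q$ and $\mathbb R$ (Sect. 4).

Over $\mathbb Z$, the only oscillation that remains relevant is that of one *periodic* coefficient per inequation. This leads to an integer program with exponentially many constraints, each of which is easy to compute (Sect. 5). In Sect. 6 we derive membership in $\Pi_2^p$ and prove a matching lower bound.

In Sect. 7 we turn to the question whether the number of iterations is bounded by a constant. Frohn, Giesl, Giesl, and Lommen [9] recently proved its decidability over $\mathbb Q$ and $\mathbb R$ for real eigenvalues, and they left arbitrary eigenvalues as future work.

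Related work is discussed in Sect. 8, and App. A contains all proofs that are not given in the text. Our main contributions are:

- Termination of linear loops over $\mathbb Z$ is $\Pi_2^p$-complete (Cor. 6.3). It is decidable in polynomial time if the number of eigenvalues that are roots of unity is fixed, and thus in every fixed dimension (Thm. 6.1).
- Constant runtime is decidable for all linear loops over $\mathbb Z$, $\mathbb Q$, and $\mathbb R$. It is $\Pi_2^p$-complete over $\mathbb Z$ (Cor. 7.5).
- Both problems are P-complete over $\mathbb Q$ and $\mathbb R$ (Thm. 4.5 and 7.3).

## 2 Preliminaries

A *linear loop* over $\mathcal S\in\{\mathbb Z,\mathbb Q,\mathbb R\}$ has the form

$$\textbf{while } \Big(\bigwedge_{i=1}^m \beta_i\vec x+b_i \;\triangleright_i\; 0\Big) \textbf{ do } \vec x\leftarrow A\vec x+\vec a .$$

Here, $\vec x$ ranges over $\mathcal S^d$, the $\beta_i$ are row vectors, and $\triangleright_i\in\{\ge,>\}$. All constants are rational and encoded in binary. By scaling, we assume that the constants of the guard are integers. Over $\mathbb Z$, the entries of $A$ and $\vec a$ are integers as well, and we replace each $p>0$ by $p-1\ge0$. We write $\varphi$ for the guard and $u(\vec x)=A\vec x+\vec a$ for the update.

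**Definition 2.1 (Termination, Constant Runtime).** The loop is *non-terminating* if there is an $\vec x\in\mathcal S^d$ such that $\varphi(u^n(\vec x))$ holds for all $n\in\mathbb N$. If this holds for all large enough $n$, then $\vec x$ is a *witness for eventual non-termination*. The loop has *constant runtime* if there is an $N$ such that no $\vec x\in\mathcal S^d$ satisfies $\varphi(u^n(\vec x))$ for all $n<N$.

A loop is non-terminating iff it has a witness for eventual non-termination, since one can start from a later state.

To make the loop homogeneous, let $D=d+1$ and

$$M=\begin{pmatrix}A&\vec a\\0&1\end{pmatrix},\qquad c_i=(\beta_i,b_i),\qquad c_0=(0,\dots,0,1).$$

We regard $c_0$ as an additional *strict* inequation and put $G=\{0,\dots,m\}$. For a vector $z$, let $s_i(z)$ be the sequence $n\mapsto c_iM^nz$. Note that $s_0(z)$ has the constant value $z_D$.

Over $\mathbb Q$ or $\mathbb R$, the loop is non-terminating iff for some $z\in\mathcal S^D$, we have $s_i(z)(n)\triangleright_i0$ for all $i\in G$ and all large $n$. Over $\mathbb Z$, we must require $z_D=1$ in addition.

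**Example 2.2.** Our running example $\mathbf L_{ex}$ has the guard

$$x_1+x_2-1\ge0\;\wedge\;1-x_1-x_2\ge0\;\wedge\;3x_3-x_4\ge0\;\wedge\;x_5-x_3\ge0$$

and the update $(x_1,\dots,x_5)\leftarrow(x_2,\;x_1,\;x_4+x_2,\;x_3+x_1,\;2x_5)$. The eigenvalues of $M$ are $2$, $1$, and $-1$, and $M$ is not diagonalizable. We have

$$s_3(z)(n)=\big(z_1+z_2+2(-1)^n(z_1-z_2)\big)\cdot n+z_3+z_4+2(-1)^n(z_3-z_4).$$

The *house* of an irreducible polynomial over $\mathbb Q$ is the largest modulus of its roots. By Kronecker's theorem, every monic irreducible $f\in\mathbb Z[X]$ with $f\ne X$ has house at least 1, and its house is 1 iff it is cyclotomic.

In polynomial time, one can factor the characteristic polynomial $\chi_M$ [12] and approximate its roots to polynomially many bits. One can also compare their moduli exactly: for every eigenvalue $\mu$, the number $|\mu|^2=\mu\bar\mu$ is an eigenvalue of $M\otimes M$, so the usual root separation bounds apply (see, e.g., [2]).

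Recall that $\Sigma_2^p$ consists of the problems of the form "$\exists y\,\forall y'.\,R$", where $y$ and $y'$ have polynomial length and $R$ can be checked in polynomial time. Their complements form $\Pi_2^p$.

## 3 Reducing the Search for Dominant Coefficients to Linear Programming

In this section, $M$ may be any rational $D\times D$ matrix and the $c_i$ may be any rational row vectors.

Every vector decomposes as $z=\sum_\mu z_\mu$, where $z_\mu$ is in the generalized eigenspace $\ker(M-\mu I)^D$. If $z$ and $\mu$ are real, then so is $z_\mu$. For $\mu\neq0$ and all $n$, we have

$$s_i(z_\mu)(n)=\sum_{k<D}\binom nk\mu^{n-k}\cdot c_i(M-\mu I)^kz_\mu=p_\mu(n)\,\mu^n \tag{1}$$

for a polynomial $p_\mu$. This gives the closed form $s_i(z)(n)=\sum_{\mu\ne0}p_\mu(n)\mu^n$ for $n\ge D$. We write $\deg_\mu s_i(z)$ for the degree of $p_\mu$, where the zero polynomial has degree $-1$.

The *minimal polynomial* of a sequence $s=s_i(z)$ is the characteristic polynomial of the shortest linear recurrence that $s$ satisfies. It divides $\chi_M$, and each $\mu\neq0$ is a root of multiplicity $\deg_\mu s+1$. If $z$ is rational, then the minimal polynomial is rational. So in this case, Galois conjugate eigenvalues occur with the same degree.

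**Definition 3.1 (Order).** The *order* $\operatorname{ord}(s)$ is the lexicographically largest pair $(|\mu|,\deg_\mu s)$ with $\mu\ne0$ and $\deg_\mu s\ge0$. Its first component is the *base* of $s$. If $s$ is eventually zero, then $\operatorname{ord}(s)=\bot$, which is smaller than all pairs.

Thus, $\operatorname{ord}(s)\le(\lambda,k)$ implies $s=O(n^k\lambda^n)$. We say that $s$ *grows like* $n^k\lambda^n$ if $s(n)/(n^k\lambda^n)$ eventually lies between two positive constants. The following classical fact says that oscillating addends cannot dominate a non-negative sequence on their own.

**Lemma 3.2.** *Let $s$ be eventually non-negative with $\operatorname{ord}(s)=(\rho,k)$. Then $\rho$ is an eigenvalue, $\deg_\rho s=k$, and the leading coefficient of $p_\rho$ is positive.*

Hence, we first examine the positive real eigenvalues one at a time.

**Definition 3.3 (Degree Profile).** Let $\lambda>0$ be an eigenvalue and let $J\subseteq G$. Then $K_\lambda(J)$ is the set of all real $w\in\ker(M-\lambda I)^D$ such that $s_j(w)$ is eventually non-negative for all $j\in J$. For $i\in J$, let

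$$k_i(\lambda,J)=\max\{\deg_\lambda s_i(w)\mid w\in K_\lambda(J)\}.$$

**Corollary 3.4.** *Let $z$ be real. Assume that for all $j\in J$, the sequence $s_j(z)$ is eventually non-negative and $\operatorname{ord}(s_j(z))\le(\rho,D)$. If $\operatorname{ord}(s_i(z))=(\rho,k)$ for some $i\in J$, then $\rho$ is an eigenvalue and $k\le k_i(\rho,J)$.*

Indeed, by Lemma 3.2, each $s_j(z_\rho)$ is zero or eventually positive. So $z_\rho\in K_\rho(J)$, and $\deg_\rho s_i(z_\rho)=k$.

To compute degree profiles, we need linear programming over $\mathbb Q(\lambda)$. This is known to take polynomial time [1, 3], and App. A includes a short proof.

**Lemma 3.5.** *Let $\lambda$ be a real algebraic number, given by its minimal polynomial and an isolating interval. Solvability of a system of weak linear inequations whose coefficients are rational polynomials in $\lambda$ is decidable in polynomial time. Here, all polynomials are encoded densely.*

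Instead of guessing the dominant coefficient of (1) for each inequation, we start with the highest one. We move to the next one only if the current one is forced to vanish.

**Lemma 3.6 (Computing Profiles).** *The numbers $k_i(\lambda,J)$ are computable in polynomial time. Moreover, there is a single $w\in K_\lambda(J)\cap\mathbb Q(\lambda)^D$ with $\deg_\lambda s_i(w)=k_i(\lambda,J)$ for all $i\in J$.*

## 4 Deciding Termination over $\mathbb Q$ and $\mathbb R$

We now combine the eigenvalues. Once an inequation grows at some eigenvalue, it imposes no restriction at smaller ones. So we process the eigenvalues in decreasing order. The two fields differ only in the eigenvalues that may be used, because a rational sequence cannot contain an eigenvalue without its conjugates.

**Definition 4.1 (Admissible Eigenvalues).** $\Lambda_{\mathbb R}$ is the set of positive real eigenvalues of $M$. $\Lambda_{\mathbb Q}$ consists of those $\lambda\in\Lambda_{\mathbb R}$ that equal the house of their minimal polynomial.

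Both sets contain 1. For $\mathbb F\in\{\mathbb Q,\mathbb R\}$, Alg. 1 computes a *growth bound* $o_i$ for every $i\in G$. It runs in polynomial time by Lemma 3.6.

> **Algorithm 1: Computing Growth Bounds**
>
> 1. $J\leftarrow G$, and $o_i\leftarrow\bot$ for all $i\in G$.
> 2. For each $\lambda\in\Lambda_{\mathbb F}$ in decreasing order:
>    - $J_\lambda\leftarrow J$.
>    - For each $i\in J_\lambda$ with $k_i(\lambda,J_\lambda)\ge0$: set $o_i\leftarrow(\lambda,k_i(\lambda,J_\lambda))$ and remove $i$ from $J$.

**Example 4.2.** For $\mathbf L_{ex}$, we have $\Lambda_{\mathbb Q}=\Lambda_{\mathbb R}=\{2,1\}$. The eigenvalue 2 yields $o_4=(2,0)$. At the eigenvalue 1, the vector $(1,1,0,0,0,2)$ attains $o_0=(1,0)$ and $o_3=(1,1)$. As $s_1=-s_2$, we get $o_1=o_2=\bot$.

The next two lemmas show that the $o_i$ are upper bounds and that they are attained.

**Lemma 4.3.** *Let $z\in\mathbb F^D$ be such that all $s_i(z)$ are eventually non-negative. Then $\operatorname{ord}(s_i(z))\le o_i$ for all $i\in G$.*

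**Lemma 4.4.** *For every $\lambda\in\Lambda_{\mathbb F}$ there is a $v_\lambda\in\mathbb F^D$ such that for all $i\in G$:*

- *(a) If $o_i<(\lambda,0)$, then $s_i(v_\lambda)=0$.*
- *(b) If $o_i=(\lambda,k)$, then $s_i(v_\lambda)$ grows like $n^k\lambda^n$.*
- *(c) $s_i(v_\lambda)=O(n^D\lambda^n)$, and for $\lambda=1$ it is a polynomial in $n$.*

**Theorem 4.5 (Termination over Fields).** *A linear loop is non-terminating over $\mathbb F\in\{\mathbb Q,\mathbb R\}$ iff $o_i\ne\bot$ holds for every strict inequation $i\in G$. Termination over $\mathbb F$ is P-complete.*

*Proof.* An eventually positive sequence does not have order $\bot$, so the condition is necessary by Lemma 4.3. Conversely, let $v=\sum_\lambda v_\lambda$. By Lemma 4.4, $s_i(v)$ is zero if $o_i=\bot$ and eventually positive otherwise. So the condition is sufficient.

Finally, a loop with the update $\vec x\leftarrow\vec x$ terminates iff its guard is unsatisfiable, and linear programming is P-hard under log-space reductions [7]. ∎

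**Example 4.6.** $\mathbf L_{ex}$ is non-terminating over $\mathbb Q$, e.g., on $(\frac12,\frac12,0,0,1)$.

The loop "**while** $(x_1>0)$ **do** $(x_1,x_2)\leftarrow(x_2,x_1-x_2)$" is non-terminating over $\mathbb R$ due to the eigenvalue $(\sqrt5-1)/2$. This eigenvalue is not in $\Lambda_{\mathbb Q}$, and the loop terminates over $\mathbb Q$.

## 5 Reducing Termination over $\mathbb Z$ to Integer Programming

In this section, $M$ is an integer matrix and the $o_i$ are the growth bounds for $\mathbb F=\mathbb Q$. By Kronecker's theorem, all elements of $\Lambda_{\mathbb Q}$ are at least 1. By Lemma 4.3, every integer witness lies in

$$U=\{z\in\mathbb Q^D\mid \operatorname{ord}(s_i(z))\le o_i\text{ for all }i\in G\}.$$

**Lemma 5.1.** *One can compute a system of rational linear equations with the solution set $U$ in polynomial time.*

Let $G_1$ be the set of those $i\in G$ whose bound has the form $o_i=(1,k_i)$. Let $L$ be the least common multiple of the orders of the roots of unity among the eigenvalues of $M$.

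For $z\in U$ and $i\in G_1$, Kronecker's theorem implies that only roots of unity occur in the closed form of $s_i(z)$. Hence, for $n\ge D$ we have

$$s_i(z)(n)=\pi_i(z,n)\cdot n^{k_i}+O(n^{k_i-1}), \tag{2}$$

where $\pi_i(z,n)$ is linear in $z$ and has the period $L$ in $n$. If $k_i=0$, then the error term is zero.

The period can be exponential, and then $M^L$ can have entries of exponential length. Nevertheless, each single value of $\pi_i$ is easy to compute.

**Lemma 5.2 (Periodic Coefficients).** *Let $t\le D$ be the number of eigenvalues of $M$ that are roots of unity, counted with multiplicity. Then $L\le3^t$, and $L$ is computable in polynomial time.*

*Given $i\in G_1$ and $0\le r<L$ in binary, one can compute a rational row vector $\gamma_{i,r}$ in polynomial time such that $\gamma_{i,r}z=k_i!\cdot\pi_i(z,D+r)$ for all $z\in U$.*

For every witness, the coefficients $\pi_i$ must be non-negative. If $\pi_i$ vanishes on a residue class, then the sign of (2) on this class depends on lower addends. The key observation is that these addends never have to be examined.

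The reason is that $(M-I)v_1$ has the last component 0 and grows like $n^{k_i-1}$ in the $i$-th inequation if $k_i\geq1$. So adding a large multiple of this vector repairs all lower addends at once and preserves $z_D=1$. In the same way, the vectors $v_\lambda$ with $\lambda>1$ repair all inequations with exponential bounds.

**Theorem 5.3 (Reducing Termination over $\mathbb Z$).** *A linear loop is non-terminating over $\mathbb Z$ iff the following system has a solution $z\in\mathbb Z^D$:*

$$z_D=1,\qquad z\in U,\qquad \gamma_{i,r}\,z\ge0\quad\text{for all } i\in G_1\text{ and }0\le r<L. \tag{3}$$

**Example 5.4.** For $\mathbf L_{ex}$, we have $L=2$, and (3) amounts to

$$x_1+x_2=1,\qquad3x_1-x_2\ge0,\qquad3x_2-x_1\ge0.$$

This implies $\frac14\le x_1\le\frac34$. So $\mathbf L_{ex}$ terminates over $\mathbb Z$.

If we replace the third inequation of the guard by $x_3\ge0$, then (3) becomes $x_1+x_2=1\wedge x_1\ge0\wedge x_2\ge0$. Its solution $(1,0,-1,-1,0)$ is not a witness, as $x_3=-1$ after every odd number of steps. Adding the vector $(0,0,1,1,1)$, which stems from $(M-I)v_1+v_2$, yields the witness $(1,0,0,0,1)$.

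## 6 Complexity of Deciding Termination over $\mathbb Z$

### 6.1 Upper Bounds

We use two results on integer programming.

- If a system of rational inequations in $D$ variables has an integer solution, then it has one whose size is polynomial in $D$ and in the maximal size of a *single* inequation. The number of inequations is irrelevant [15, Sect. 17.1].
- Integer programs with $t$ variables can be solved in time $f(t)\cdot\mathrm{poly}(\text{input size})$ for a computable function $f$ [13].

**Theorem 6.1 (Upper Bounds).** *Termination of linear loops over $\mathbb Z$*

- *(a) is in $\Pi_2^p$,*
- *(b) is in Co-NP if $A$ has only real eigenvalues, and*
- *(c) is decidable in time $f(t)\cdot\mathrm{poly}(\text{input size})$ for a computable function $f$, with $t$ as in Lemma 5.2.*

For (a), note that every constraint of (3) has polynomial size by Lemmas 5.1 and 5.2. So the loop is non-terminating iff *there is* a $z$ of polynomial size that satisfies the equations of (3) and, *for all* $i$ and $r$, the inequation $\gamma_{i,r}z\ge0$. This is a $\Sigma_2^p$-condition. For (b), we have $L\le2$, so all inequations can be checked directly. Part (c) is proved in App. A.

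### 6.2 Lower Bound

Over a field, one can average a periodic run to obtain a fixpoint. Over $\mathbb Z$, the guard can force a run to oscillate. We use this to enumerate truth assignments by the Chinese remainder theorem, an idea that goes back to Stockmeyer and Meyer [17].

It is $\Sigma_2^p$-complete to decide whether a formula

$$\exists y_1\dots y_g\;\forall y'_1\dots y'_h.\;T_1\vee\dots\vee T_e \tag{4}$$

is true, where each $T_l$ is a conjunction of at most three literals [16].

A *register* $R$ of length $q$ consists of variables $R[0],\dots,R[q-1]$ with the update $R[r]\leftarrow R[(r+1)\bmod q]$. Let $p_j$ be the $j$-th prime. Our loop for (4) has the following registers:

- $Y_j$ of length 1, for each $y_j$.
- $V_j$ of length $p_j$, for each $y'_j$.
- $W_l$ of length $q_l$, for each $T_l$. Here, $q_l$ is the product of those $p_j$ where $y'_j$ occurs in $T_l$.

The *values* of the literals $y_j$, $\neg y_j$, $y_j'$, and $\neg y_j'$ are $Y_j[0]$, $1-Y_j[0]$, $V_j[0]$, and $1-V_j[0]$, respectively. The guard is the conjunction of the following constraints:

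- $0\le Y_j[0]\le1$ for all $j$.
- $V_j[r]\ge0$ and $\sum_rV_j[r]=1$ for all $j$ and $r$.
- $W_l[0]\le\text{value}(\ell)$ for all $l$ and all literals $\ell$ of $T_l$.
- $\sum_lW_l[0]\ge1$.

As $q_l\le p_h^3$, this loop can be constructed in polynomial time.

**Theorem 6.2 (Lower Bound).** *This loop is non-terminating over $\mathbb Z$ iff (4) is true.*

**Corollary 6.3 ($\Pi_2^p$-Completeness).** *Termination of linear loops over $\mathbb Z$ is $\Pi_2^p$-complete. This remains true if $A$ is a permutation matrix, $\vec a=\vec 0$, and all constants of the guard are in $\{-1,0,1\}$.*

So unless the polynomial hierarchy collapses, neither termination nor non-termination has certificates that can be checked in polynomial time.

## 7 Deciding Constant Runtime

For runs of finite length, a large initial value can compensate for slow growth. Thus, the eigenvalues no longer have to be processed in decreasing order, and they may be used repeatedly.

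**Definition 7.1 (Core).** Let $M$ and $(c_i)_{i\in G}$ be arbitrary as in Sect. 3. Start with $J=G$. As long as there is a real eigenvalue $\lambda>0$ with $k_i(\lambda,J)\ge0$ for some $i\in J$, choose such a $\lambda$ and remove all these $i$ from $J$. The final set $J$ is a *core* of $(M,(c_i)_{i\in G})$.

By Lemma 3.6, a core is computable in polynomial time. The inequations outside the core can be satisfied strictly for any finite time, whereas those in the core must become equations on long runs.

**Lemma 7.2.** *Let $J$ be a core.*

- *(a) For every $N$ there is a $v\in\mathbb Z^D$ such that for all $n<N$, we have $c_iM^nv>0$ for $i\notin J$ and $c_iM^nv=0$ for $i\in J$.*
- *(b) There is an $N_0$ with the following property. If $v\in\mathbb R^D$ satisfies $c_iM^nv\ge0$ for all $i\in J$ and $n<N_0$, then $c_iM^nv=0$ for all $i\in J$ and $n\ge D$.*

Over fields, we apply this lemma to the homogeneous loop from Sect. 2.

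**Theorem 7.3 (Constant Runtime over Fields).** *Let $J$ be a core of $(M,(c_i)_{i\in G})$. The loop has constant runtime over $\mathbb Q$, and likewise over $\mathbb R$, iff $J$ contains a strict inequation. This problem is P-complete.*

*Proof.* If $J$ contains a strict inequation, then by Lemma 7.2 (b), no run has $\max\{N_0,D+1\}$ iterations. Otherwise, we have $0\notin J$. So for $N\geq 1$, the vector $v$ from Lemma 7.2 (a) satisfies $v_D>0$, and $v/v_D$ yields a rational run with $N$ iterations. Hardness follows as in Thm. 4.5. ∎

Over $\mathbb Z$, we cannot divide by $v_D$. Instead, we apply the lemma to the linear part of the loop. Then the inequations in the core take only finitely many values on long integer runs, which forces them to become periodic.

**Theorem 7.4 (Reducing Constant Runtime to Termination).** *Let $J$ be a core of $(A,(\beta_i)_{1\le i\le m})$. The loop has constant runtime over $\mathbb Z$ iff the loop with the same update and the guard $\bigwedge_{i\in J}\beta_i\vec x+b_i\ge0$ terminates over $\mathbb Z$.*

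For $\mathbf L_{ex}$, this core is $\{1,2\}$. The loop with the guard $x_1+x_2=1$ does not terminate. So $\mathbf L_{ex}$ terminates over $\mathbb Z$, but its runtime is not constant.

If the update is a permutation, then all orbits have a common period, so termination and constant runtime coincide. Thus, Cor. 6.3 and Thm. 7.4 give our last result.

**Corollary 7.5.** *Constant runtime of linear loops over $\mathbb Z$ is decidable and $\Pi_2^p$-complete. The bounds of Thm. 6.1 (b) and (c) hold for this problem as well.*

## 8 Conclusion and Related Work

We determined the complexity of termination and of constant runtime for linear loops, without restrictions on the update matrix. Both problems are P-complete over $\mathbb Q$ and $\mathbb R$, and $\Pi_2^p$-complete over $\mathbb Z$. Thm. 6.1 (c) shows that this gap is caused by the eigenvalues that are roots of unity.

### Related Work

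We refer to [4] for a survey on termination of linear-constraint programs.

The role of positive real eigenvalues was discovered by Tiwari [18] and Braverman [6], who also introduced the convex set of eventually non-terminating points. Alg. 1 refines their analyses. Over $\mathbb Q$, Braverman recursively passes to rational subspaces, whereas we just discard the eigenvalues outside $\Lambda_{\mathbb Q}$. Decidability in Thm. 4.5 is due to them, and we only contribute this criterion and the complexity analysis.

Over $\mathbb Z$, decidability was shown for diagonalizable updates in [14], for triangular updates in [8], and in general in [11]. The procedures of [11, 14] search for an integer point in a convex semi-algebraic set, whose description depends on the multiplicative relations between eigenvalues. In contrast, (3) is linear and involves only roots of unity. Thm. 6.1 improves the EXPSPACE bound of [14] to $\Pi_2^p$ and its PSPACE bound to P.

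The comparison of coefficients in closed forms follows [8, 10]. For rational eigenvalues, [10] proves Co-NP-completeness even if the guard contains disjunctions. We rely on conjunctive guards, but allow arbitrary eigenvalues. Encodings by residues as in Sect. 6.2 were used for a *given* linear recurrence sequence in [5]. In our reduction, the choice of the initial values provides a second quantifier.

Constant runtime is studied in [9], which also discusses its relevance for safety verification. Sect. 7 removes the restriction on the eigenvalues and covers all three rings.

Finally, termination of non-deterministic linear constraint loops was recently shown to be decidable over $\mathbb R$ [19]. That result is orthogonal to our results over $\mathbb Z$.

## Appendix A: Proofs

### A.1 Proof of Lemma 3.2

Let $\alpha_\mu$ be the coefficient of $n^k$ in $p_\mu$, where $\alpha_\mu=0$ if $\mu$ is not an eigenvalue. Then

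$$\tau(n):=\frac{s(n)}{n^k\rho^n}=\sum_{|\mu|=\rho}\alpha_\mu(\mu/\rho)^n+o(1).$$

For $|\mu|=\rho$, the average of $\tau(n)(\rho/\mu)^n$ over $1\le n\le N$ tends to $\alpha_\mu$ for $N\to\infty$. As $\tau(n)\ge0$ for large $n$, the triangle inequality gives $|\alpha_\mu|\le\alpha_\rho$. Some $\alpha_\mu$ with $|\mu|=\rho$ is non-zero, so $\alpha_\rho>0$. ∎

### A.2 Proof of Lemma 3.5

Let the system be $\Gamma w\ge h$ with $D$ variables. After clearing denominators, every minor of $(\Gamma\mid h)$ has the form $g(\lambda)$ for an integer polynomial $g$ of polynomial degree and size. If $g(\lambda)\ne0$, then the resultant of $g$ and the integer minimal polynomial of $\lambda$ is a non-zero integer. Hence, we can compute a polynomially bounded $p$ such that all non-zero minors have absolute values in $[2^{-p},2^p]$. Let $R=2^{2p}$.

If the system is solvable, then by Cramer's rule it has a solution with $\|w\|_\infty\le R$. If it is unsolvable, then by Farkas' lemma there is a $y\ge0$ with $y\Gamma=0$ and $yh=1$. A basic such $y$ satisfies $\|y\|_1\le(D+1)R$.

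Let $\eta=1/(4(D+1)R)$. Compute rational $\Gamma'$ and $h'$ that approximate each entry up to $\eta/(DR+1)$, and consider the rational system

$$\Gamma'w\ge h'-\eta\vec 1,\qquad\|w\|_\infty\le R.$$

If the original system is solvable, then so is this one. Conversely, every solution of this system satisfies $\Gamma w\ge h-2\eta\vec1$. A vector $y$ as above would then give $0=y\Gamma w\ge1-2\eta(D+1)R=\frac12$. So both systems are equisolvable, and rational linear programming takes polynomial time [15]. ∎

### A.3 Proof of Lemma 3.6

Let $H=M-\lambda I$. By (1), for real $w\in\ker H^D$, the sequence $s_i(w)$ is eventually non-negative iff the last non-zero entry of $(c_iH^kw)_{k<D}$ is positive or all entries are zero.

We maintain numbers $\ell_i\in\{-1,\dots,D-1\}$ for $i\in J$, where initially $\ell_i=D-1$. Let $P$ be the cone defined by

$$H^Dw=0,\qquad c_iH^kw=0\ \text{ for }\ell_i<k<D,\qquad c_iH^{\ell_i}w\ge0\ \text{ if }\ell_i\ge0,$$

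where $i$ ranges over $J$. Initially, we have $K_\lambda(J)\subseteq P$.

If there is an $i$ with $\ell_i\ge0$ such that no $w\in P$ satisfies $c_iH^{\ell_i}w\ge1$, then we decrease $\ell_i$ by one. In this case, $c_iH^{\ell_i}w$ vanishes on the cone $P$ and thus on $K_\lambda(J)$. So the next coefficient, if any, is non-negative on $K_\lambda(J)$, and the inclusion $K_\lambda(J)\subseteq P$ is preserved. There are at most $|J|\cdot D$ such steps, and each takes polynomial time by Lemma 3.5.

At the end, the inclusion gives $k_i(\lambda,J)\le\ell_i$. For each $i$ with $\ell_i\ge0$, some vector of $P$ satisfies $c_iH^{\ell_i}w\ge1$. It can be chosen in $\mathbb Q(\lambda)^D$, as the system is linear over this field. The sum $w$ of these vectors lies in $P$ and satisfies all these inequations. Thus, $w\in K_\lambda(J)$ and $\deg_\lambda s_i(w)=\ell_i$ for all $i\in J$. So $k_i(\lambda,J)=\ell_i$. ∎

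### A.4 Proof of Lemma 4.3

Assume that the claim fails. Among the indices that violate it, choose $i$ such that the base $\rho$ in $\operatorname{ord}(s_i(z))=(\rho,k)$ is maximal.

By Lemma 3.2, $\rho$ is an eigenvalue that occurs in $s_i(z)$. If $\mathbb F=\mathbb Q$, then all conjugates of $\rho$ occur as well, so their moduli are at most $\rho$. In both cases, we get $\rho\in\Lambda_{\mathbb F}$.

Since $o_i<(\rho,k)$, the index $i$ was not removed at a larger eigenvalue, i.e., $i\in J_\rho$. Every $j\in J_\rho$ satisfies $o_j\le(\rho,D)$. Hence $\operatorname{ord}(s_j(z))\le(\rho,D)$, as otherwise $j$ would violate the claim with a larger base.

Now Cor. 3.4 yields $k\le k_i(\rho,J_\rho)$. So Alg. 1 sets $o_i\ge(\rho,k)$, which is a contradiction. ∎

### A.5 Proof of Lemma 4.4

Let $w\in\mathbb Q(\lambda)^D$ be the vector from Lemma 3.6 for $\lambda$ and $J_\lambda$. Note that $o_i<(\lambda,0)$ holds iff $i\in J_\lambda$ and $k_i(\lambda,J_\lambda)=-1$. So by (1), $w$ satisfies (a), (b), and (c). If $\mathbb F=\mathbb R$ or $\lambda\in\mathbb Q$, then we take $v_\lambda=w$.

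Otherwise, let $f$ be the minimal polynomial of $\lambda$, and let $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_e$ be the embeddings of $\mathbb Q(\lambda)$ into $\mathbb C$. The real polynomial $f(X)/((X-\lambda)f'(\lambda))$ has the value 1 at $\lambda$ and the value 0 at all other roots of $f$. Approximate it by a rational polynomial and evaluate that polynomial at $\lambda$. For every $\varepsilon>0$, this gives an $\alpha\in\mathbb Q(\lambda)$ with $\alpha>\frac12$ and $|\sigma_j(\alpha)|<\varepsilon$ for $j\ge2$.

Let $v_\lambda=\sum_j\sigma_j(\alpha w)$, which is a rational vector. Since $M$ and $c_i$ are rational, we have

$$s_i(v_\lambda)(n)=\alpha\cdot s_i(w)(n)+\sum_{j\ge2}\sigma_j(\alpha)\cdot\sigma_j\big(s_i(w)(n)\big).$$

This implies (a). If $s_i(w)(n)=p(n)\lambda^n$ with $\deg p=k$, then $\sigma_j(s_i(w)(n))=O(n^k\lambda^n)$, because $\lambda\in\Lambda_{\mathbb Q}$ gives $|\sigma_j(\lambda)|\le\lambda$. The implied constants do not depend on $\alpha$. Thus, (c) holds, and (b) holds for small enough $\varepsilon$. ∎

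### A.6 Proof of Lemma 5.1

If $o_i=\bot$, let $q_i=X^D$. If $o_i=(\lambda,k)$, let $q_i=X^D\prod_ff^{e_f}$, where $f\ne X$ ranges over the monic irreducible factors of $\chi_M$ and

$$e_f=\begin{cases}D&\text{if the house of }f\text{ is less than }\lambda,\\k+1&\text{if it equals }\lambda,\\0&\text{otherwise.}\end{cases}$$

These polynomials are computable in polynomial time.

For rational $z$, the minimal polynomial of $s_i(z)$ is a rational divisor of $\chi_M$. The order of $s_i(z)$ is the maximum of the pairs (house of $f$, multiplicity of $f$ minus 1) over the irreducible factors $f\ne X$ of this divisor. So $\operatorname{ord}(s_i(z))\le o_i$ holds iff the minimal polynomial divides $q_i$, i.e., iff $c_iM^nq_i(M)z=0$ for all $n$. By the Cayley–Hamilton theorem, it suffices to require this for $n<D$. ∎

### A.7 Proof of Lemma 5.2

Let $\Phi$ be the product of the distinct cyclotomic factors of $\chi_M$. A cyclotomic polynomial of degree $e$ belongs to roots of unity of order at most $2e^2\le3^e$. So these orders can be found by trial, and $L\le3^{\deg\Phi}\le3^t$.

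As $\Phi$ is square-free and $\Phi(0)\ne0$, we can compute a $\psi\in\mathbb Q[X]$ with $\psi\cdot X\Phi'\equiv1 \pmod\Phi$. Then $Q=\psi\Phi$ satisfies $Q(\zeta)=0$ and $\zeta Q'(\zeta)=1$ for every root $\zeta$ of $\Phi$. Let $h_r$ be the remainder of $X^r$ modulo $\Phi$. We define

$$\gamma_{i,r}=c_i\,M^D\,h_r(M)\,Q(M)^{k_i}.$$

*Correctness.* Let $E$ be the shift operator on sequences. For a polynomial $p$ and a root $\zeta$ of $\Phi$, Taylor expansion shows that $Q(E)$ maps $p(n)\zeta^n$ to

$$\big(Q(\zeta)\,p(n)+\zeta Q'(\zeta)\,p'(n)+\tilde p(n)\big)\,\zeta^n=\big(p'(n)+\tilde p(n)\big)\,\zeta^n,$$

where $\tilde p$ is a linear combination of higher derivatives of $p$. So if $\deg p\le k$ and $\alpha$ is the coefficient of $n^k$ in $p$, then $Q(E)^k$ maps $p(n)\zeta^n$ to $k!\,\alpha\,\zeta^n$.

Summing over $\zeta$ gives $c_iM^nQ(M)^{k_i}z=k_i!\,\pi_i(z,n)$ for $z\in U$ and $n\ge D$. The sequence on the right is annihilated by $\Phi(E)$. So for $n=D+r$, we may replace $M^r$ by $h_r(M)$.

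*Complexity.* For every $r\in\mathbb N$, the coefficients of $h_r$ are integers. They solve the Vandermonde system $h_r(\zeta)=\zeta^r$, where $\zeta$ ranges over the roots of $\Phi$. All entries of this system have modulus 1. Its determinant has modulus at least 1, since its square is the discriminant of $\Phi$.

By Cramer's rule, the absolute values of the coefficients are at most $D!$, independently of $r$. Thus, repeated squaring modulo $\Phi$ computes $h_r$ in polynomial time. The remaining factors of $\gamma_{i,r}$ are polynomials in $M$ of polynomial degree and size. ∎

### A.8 Proof of Thm. 5.3

First, let $z\in\mathbb Z^D$ with $z_D=1$ witness eventual non-termination. Then $z\in U$ by Lemma 4.3. For $i\in G_1$, divide (2) by $n^{k_i}$ and let $n$ tend to infinity within a residue class modulo $L$. This shows that all values of $\pi_i(z,\cdot)$ are non-negative. So $z$ solves (3).

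Conversely, let $z\in\mathbb Z^D$ solve (3). With the rational vectors from Lemma 4.4, let $v$ be a positive multiple of

$$(M-I)\,v_1+\sum_{\lambda\in\Lambda_{\mathbb Q},\,\lambda>1}v_\lambda$$

that has integer entries.

Since $s_0$ is always constant, we have $o_0\le(1,0)$. So by Lemma 4.4 (a), the last component of $v_\lambda$ is 0 for $\lambda>1$. The last row of $M-I$ is zero as well. Hence, $v_D=0$.

Note that $s_i((M-I)v_1)$ is the forward difference of the polynomial $s_i(v_1)$. We show that for all large enough $\kappa\in\mathbb N$, every $s_i(z+\kappa v)$ is eventually non-negative.

- Let $o_i=(\lambda,k)$ with $\lambda>1$. By Lemma 4.4, $s_i(v)$ grows like $n^k\lambda^n$. Moreover, $z\in U$ implies $s_i(z)=O(n^k\lambda^n)$.
- Let $o_i=(1,k)$ with $k\ge1$. The vectors $v_\lambda$ with $\lambda>1$ do not contribute to $s_i(v)$, so $s_i(v)$ grows like $n^{k-1}$. By (2) and (3), there is a $C$ with $s_i(z)(n)\ge-Cn^{k-1}$ for large $n$.
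- Let $o_i=(1,0)$. Then $s_i(v)=0$, and $s_i(z)(n)=\pi_i(z,n)\ge0$ for $n\ge D$.
- Let $o_i=\bot$. Then $s_i(v)=0$, and $s_i(z)$ is eventually zero.

The vector $z+\kappa v$ has integer entries and the last component 1. Over $\mathbb Z$, all inequations of the guard are weak. So this vector witnesses eventual non-termination. ∎

### A.9 Proof of Thm. 6.1 (c)

Using the Hermite normal form, we solve the equations of (3) over $\mathbb Z$ in polynomial time [15, Ch. 5]. Either they have no solution, or their solutions are the vectors $z^*+By$ for integer vectors $y$, where the columns of $B$ are in $U$.

For $z\in U$, the numbers $\gamma_{i,r}z$ depend only on the components $z_\zeta$ where $\zeta$ is a root of unity. These components range over a space of dimension $t$. So the matrix with the rows $\gamma_{i,r}B$ has rank at most $t$.

A second Hermite normal form computation gives a unimodular change of $y$ after which at most $t$ variables occur in the inequations. There are at most $(m+1)\cdot3^t$ inequations, so the claim follows from [13]. ∎

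### A.10 Proof of Thm. 6.2

Assume that (4) is true, and choose a suitable assignment of the $y_j$. Store it in the registers $Y_j$, and initialize each $V_j$ with $(1,0,\dots,0)$. After $n$ steps, $y'_j$ has the value 1 iff $p_j$ divides $n$. So the truth value of $T_l$ after $n$ steps depends only on $n\bmod q_l$.

Initialize $W_l[r]$ with the truth value of $T_l$ after $r$ steps. Then $W_l[0]$ always holds the current truth value of $T_l$. As some $T_l$ is true at each step, the guard holds forever.

Conversely, consider an infinite run over $\mathbb Z$. The registers $Y_j$ hold a fixed Boolean assignment. Initially, each $V_j$ has the entry 1 at a single position $r_j$ and is 0 elsewhere.

Take any assignment of the $y'_j$. By the Chinese remainder theorem, there is an $n\in\mathbb N$ with $n\equiv r_j\pmod{p_j}$ if $y_j'$ is true and $n\equiv r_j+1\pmod{p_j}$ otherwise. After $n$ steps, the values of the literals agree with this assignment.

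Since $\sum_lW_l[0]\ge1$ holds and all values are integers, we have $W_l[0]\ge1$ for some $l$. So all literals of $T_l$ are true. Hence, (4) is true. ∎

### A.11 Proof of Lemma 7.2

(a) Let $G=J_0\supsetneq\dots\supsetneq J_e=J$ be the sets that arise in Def. 7.1, and let $w_j$ be the vector from Lemma 3.6 for the $j$-th step. Then $s_i(w_j)$ is zero for $i\in J_j$ and eventually positive for $i\in J_{j-1}\setminus J_j$. After replacing $w_j$ by $M^{n_0}w_j$ for a large $n_0$, the latter sequences are positive everywhere.

Let $v=\sum_j\varepsilon^jw_j$. For $i\in J$, we have $s_i(v)=0$. If $i$ is removed in the $j$-th step, then

$$s_i(v)(n)=\varepsilon^j\big(s_i(w_j)(n)+O(\varepsilon)\big).$$

For small $\varepsilon>0$, this is positive for all $n<N$.

So the required finite system of equations and strict inequations has a real solution. As the system is rational and homogeneous, it also has an integer solution.

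(b) Let $Y$ be the image of $M^D$ in $\mathbb R^D$. Let $Y_0$ be the subspace of those $y\in Y$ with $s_i(y)=0$ for all $i\in J$, and let $Y_1$ be a complement of $Y_0$ in $Y$.

Assume that the claim fails for every $N_0$, with a counterexample $v$. Then $M^Dv\in Y\setminus Y_0$. Project this vector to $Y_1$ along $Y_0$ and normalize it. This gives a unit vector $y\in Y_1$ with $s_i(y)(n)\ge0$ for all $i\in J$ and $n<N_0-D$. Let $y^*$ be an accumulation point of these vectors for $N_0\to\infty$.

Then $s_i(y^*)$ is non-negative for all $i\in J$. As $y^*\notin Y_0$, one of these sequences is non-zero. Since $y^*\in Y$ has no component for the eigenvalue 0, the closed form of this sequence holds for all $n$. So its order is not $\bot$.

Let $\rho$ be the largest base among the $s_i(y^*)$ with $i\in J$. By Cor. 3.4, $\rho$ is an eigenvalue with $k_i(\rho,J)\ge0$ for some $i\in J$. This contradicts the assumption that $J$ is a core. ∎

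### A.12 Proof of Thm. 7.4

We call the loop with the guard $\bigwedge_{i\in J}\beta_i\vec x+b_i\ge0$ the *reduced* loop. We use Lemma 7.2 with $A$, $\beta_i$, and $d$ in place of $M$, $c_i$, and $D$.

Assume that the reduced loop runs forever on $\vec x\in\mathbb Z^d$. For any $N$, take $v$ from Lemma 7.2 (a). We have $u^n(\vec x+\kappa v)=u^n(\vec x)+\kappa A^nv$. So for large $\kappa\in\mathbb N$, the original loop performs at least $N$ iterations on $\vec x+\kappa v$. Thus, its runtime is not constant.

Conversely, assume that the original loop does not have constant runtime. Then the same holds for the reduced loop. We write $\bar s_i(\vec x,n)=\beta_iu^n(\vec x)+b_i$. With $N_0$ from Lemma 7.2 (b), let

$$P=\{\vec x\in\mathbb R^d\mid\bar s_i(\vec x,n)\ge0\text{ for all }i\in J,\ n<N_0\},$$

$$\operatorname{obs}(\vec x)=\big(\bar s_i(\vec x,n)\big)_{i\in J,\ d\le n\le 2d}.$$

The recession cone of the non-empty polyhedron $P$ consists of those $v$ with $\beta_iA^nv\ge0$ for all $i\in J$ and $n<N_0$. By Lemma 7.2 (b), the linear part of the affine map $\operatorname{obs}$ vanishes on this cone. Since $P$ is the sum of a polytope and its recession cone, $\operatorname{obs}$ is bounded on $P$. So it takes only a finite number $R$ of values on $P\cap\mathbb Z^d$.

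Choose an $\vec x\in\mathbb Z^d$ on which the reduced loop performs at least $N_0+R+d$ iterations. Then $u^j(\vec x)\in P$ for $0\le j\le R$. Hence, there are $j<j'\le R$ with $\operatorname{obs}(u^j(\vec x))=\operatorname{obs}(u^{j'}(\vec x))$.

The sequences $\bar s_i(\vec x,\cdot)$ satisfy the recurrence given by $\chi_M$, which has the order $d+1$. Therefore,

$$\bar s_i(\vec x,n+j)=\bar s_i(\vec x,n+j')\qquad\text{for all }i\in J\text{ and }n\ge d.$$

So from time $d+j$ on, these sequences only repeat the values that they take at the times $d+j,\dots,d+j'-1$. These values are non-negative by the choice of $\vec x$. Thus, $\vec x$ witnesses eventual non-termination of the reduced loop. ∎
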